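\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Dilations single out the symmetrized bidisc]
{Dilations single out the bidisc and the symmetrized bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rational dilation problem on a polynomially convex compact set $X\subseteq\C^2$ which contains the origin in its interior and is invariant under a circle action $(x,y)\mapsto(\omega^mx,\omega^ny)$. No convexity or boundary regularity is assumed. When $mn>0$, we show that every pair having $X$ as a spectral set has a normal boundary dilation if and only if a polynomial automorphism maps $X$ onto the closed bidisc or onto the symmetrized bidisc
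$$\Gamma=\{(z_1+z_2,z_1z_2):|z_1|\le1,\ |z_2|\le1\}.$$
For all other non-trivial weights, rational dilation forces the component of the interior containing the origin to be biholomorphic to the bidisc. Thus the dilation theorems of And\^o and of Agler and Young are the only ones available for such sets. All the obstructions are pairs of matrices in which every product of three factors vanishes.
\end{abstract}

\maketitle

\section{Motivation}

Let $X$ be a polynomially convex compact subset of $\C^d$. A commuting tuple $T$ of operators on a Hilbert space $\mathcal H$ is an \emph{$X$-contraction} if $\|g(T)\|\le\|g\|_X$ for every polynomial $g$, that is, if $X$ is a spectral set for $T$. A \emph{normal dilation} of $T$ is a commuting tuple $N$ of normal operators on a space containing $\mathcal H$, with joint spectrum in $X$, such that $g(T)=P_{\mathcal H}g(N)|_{\mathcal H}$ for all polynomials $g$. One says that \emph{rational dilation holds} on $X$ if every $X$-contraction has a normal dilation with spectrum in the \v Silov boundary.

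In two variables, this is so for the closed bidisc by And\^o's theorem \cite{ando} and for the symmetrized bidisc $\Gamma$ by the work of Agler and Young \cite{ay-jfa,ay-jot}. Bhattacharyya, Pal and Shyam Roy \cite{bps} constructed the dilation of a $\Gamma$-contraction explicitly from the solution of an operator equation. They ended their paper by pointing to the difficulty of deciding, for a general polynomially convex set, whether spectrality implies dilation.

Most negative answers in several variables descend from Parrott's example on the tridisc \cite{parrott}, which is a tuple with $T_iT_j=0$. Such tuples show that rational dilation fails on all norm balls in dimension at least three \cite{paulsen,pisier} and on the tetrablock \cite{mr}. They also rule out many norm balls in $\C^2$; see \cite{bm,mpv,ray1,gmmr}. But they see only first derivatives. Ray \cite{ray2} has found uncountably many norm balls in $\C^2$ on which they give no obstruction. Moreover, many non-convex sets look exactly like $\Gamma$ to first order at the origin (Observation \ref{thin}).

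The bidisc and $\Gamma$ are both invariant under a circle action
\begin{equation}\label{action}
\omega\cdot(x,y)=(\omega^mx,\omega^ny),\qquad\omega\in\T,
\end{equation}
with integer \emph{weights} $(m,n)\neq(0,0)$. So are all circular, quasi-circular, Reinhardt and Hartogs sets. In this paper we show that no new example is to be found among these sets. We call a commuting pair of matrices \emph{nilpotent} if every product of three factors taken from the pair is zero.

\begin{thm}\label{main}
Let $X\subseteq\C^2$ be compact and polynomially convex, with $0$ in its interior, and invariant under \eqref{action}.

\textup{(a)} If $mn>0$, the following are equivalent:
\begin{enumerate}
\item rational dilation holds on $X$;
\item every nilpotent $X$-contraction has a normal dilation;
\item a polynomial automorphism of $\C^2$ maps $X$ onto $\overline\D^2$ or onto $\Gamma$.
\end{enumerate}
The set $\Gamma$ is needed in \textup{(3)} only when one weight is twice the other.

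\textup{(b)} If $mn\le0$ and \textup{(2)} holds, then the component of the interior of $X$ containing $0$ is biholomorphic to $\D^2$.
\end{thm}

The symmetrized bidisc has been characterized by its geodesics and automorphisms in \cite{aly,bbm}. Theorem \ref{main} characterizes it by its operator theory. The weights $(1,2)$, the distinguished boundary and the rational functions of Agler and Young all emerge in the proof from the mere existence of dilations.

The starting point is Parrott's observation that a vector on which $g(T)$ is isometric satisfies a pointwise identity in any normal dilation. Rotating $g$ turns this into an identity between trigonometric polynomials, whose coefficients can be compared. Section 2 uses this to determine the first order geometry of $X$ when $m\neq n$. Section 3 contains two families of second order examples, which settle all weights except those in the ratio $2:1$. In Section 4 we treat these remaining weights and recover $\Gamma$.

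We shall need the following known facts. The first is from \cite{ay-jot}. The second comes from the Schur algorithm and Wiener's coefficient inequality.

\begin{thm}\label{gamma}
A point $(s,p)$ lies in $\Gamma$ if and only if $|s|\le2$ and $|2\alpha p-s|\le|2-\alpha s|$ for all $\alpha\in\D$. The set $\Gamma$ is the polynomial hull of
$$b\Gamma=\{(2\eta\omega,\omega^2):0\le\eta\le1,\ \omega\in\T\}.$$
\end{thm}

\begin{lem}\label{schur}
Let $c_1t+c_2t^2+c_3t^3+\cdots$ be bounded by $1$ on $\D$, and put $d=1-|c_1|^2$. Then $|c_2|\le d$, $|c_3|\le d$ and
\begin{equation}\label{schur3}
|c_3d+\bar c_1c_2^2|\le d^2-|c_2|^2.
\end{equation}
If $d>0$, then $|c_2|=d$ exactly when the function is a Blaschke product of degree two.
\end{lem}

\section{Structure theorems for nilpotent $X$-contractions}

From now on $X\subseteq\C^2$ is compact and polynomially convex, $0$ is an interior point, and $\Omega$ is the component of the interior containing $0$. We say that $X$ has \emph{property} (D) if condition (2) of Theorem \ref{main} holds.

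Let $\cS$ be the set of locally uniform limits on $\Omega$ of polynomials $g_j$ with $g_j(0)=0$ and $\|g_j\|_X\le1$. It is compact, convex and balanced. We write $g_x,g_y,g_{xy},g_{yy},g_{yyy}$ for the Taylor \emph{coefficients} of $x,y,xy,y^2,y^3$ in $g$, and put
$$\cB=\{(g_x,g_y):g\in\cS\}.$$
This is the unit ball of the cotangent space of \cite{paulsen}. For a nilpotent pair $T$, the matrix $g(T)$ depends only on the Taylor polynomial of $g$ of degree two. Let
$$\cN(T)=\max_{g\in\cS}\|g(T)\|.$$

\begin{lem}
A nilpotent pair $T$ is an $X$-contraction if and only if $\cN(T)\le1$.
\end{lem}

\begin{proof}
Necessity is clear. If $g$ is a polynomial with $\|g\|_X<1$, then $h=(g-g(0))/(1-\overline{g(0)}g)$ belongs to $\cS$. If $h(T)$ is a contraction, so is its M\"obius image $g(T)$.
\end{proof}

Suppose that a nilpotent pair $T$ on $\mathcal H$ has a normal dilation. By the spectral theorem we may assume that $\mathcal H\subseteq L^2(\mu)$, where $\mu$ is a $\sigma$-finite measure on $X\times\mathbb N$, and that
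\begin{equation}\label{dil}
\langle g(T)u,v\rangle=\int g\,u\bar v\,d\mu\qquad(u,v\in\mathcal H)
\end{equation}
for all polynomials $g$. \emph{We always regard the vectors of $\mathcal H$ as functions in this way.} The next lemma is the mechanism behind Parrott's example.

\begin{lem}\label{contact}
Let $g\in\cS$ be the limit of polynomials $g_j$ as above. There is a function $G$ with $|G|\le1$ and $\langle g(T)u,v\rangle=\int Gu\bar v\,d\mu$ for all $u,v\in\mathcal H$. If $v=g(T)u$ and $\|v\|=\|u\|$, then $g_ju\to v$ in $L^2(\mu)$, $Gu=v$ and $|u|=|v|$ almost everywhere.
\end{lem}

\begin{proof}
Take for $G$ a weak$^*$ cluster point of $(g_j)$. We have
$$\|g_ju-v\|^2\le2\|u\|^2-2\re\langle g_j(T)u,v\rangle\to0.$$
Hence $Gu=v$ and $|v|\le|u|$. Since the norms agree, $|v|=|u|$.
\end{proof}

We say that $G$ \emph{represents} $g$. If $X$ is invariant under \eqref{action}, then $\cS$ is invariant under $g\mapsto g^\omega$, where $g^\omega(z)=g(\omega\cdot z)$. Suppose also that $m,n>0$. Polynomial convexity then gives $(t^mx,t^ny)\in X$ for $z=(x,y)\in X$ and $|t|\le1$. The part $g^{[k]}$ of weight $k$ of $g\in\cS$ is a polynomial, and for every $z\in X$ the \emph{slice}
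$$g^z(t)=\sum_{k\ge1}g^{[k]}(z)t^k$$
is bounded by $1$ on $\D$, being a limit of slices of polynomials.

\begin{lem}\label{circle}
Let $X$ be invariant under \eqref{action} and let $g\in\cS$. Let $u(\omega)=\sum u_k\omega^k$ and $v(\omega)=\sum v_k\omega^k$ be finite sums with coefficients in $\mathcal H$. Suppose that $g^\omega(T)u(\omega)=v(\omega)$ and $\|u(\omega)\|=\|v(\omega)\|$ for all $\omega\in\T$. Then at almost every point, $|u(\omega)|=|v(\omega)|$ for all $\omega\in\T$. If $m,n>0$, then also $g^z(t)u(t)=v(t)$ at almost every point, $z$ being its projection to $X$.
\end{lem}

\begin{proof}
For the first claim apply Lemma \ref{contact} to a countable dense set of $\omega$. For the second, note that $g_j^\omega u(\omega)\to v(\omega)$ boundedly in $L^2(\mu)$, and take Fourier coefficients in $\omega$. Since $g_j^{[k]}\to g^{[k]}$ uniformly on $X$, we get $\sum_ig^{[k-i]}u_i=v_k$ for every $k$.
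\end{proof}

We first determine $\cB$ when it is a Reinhardt set, meaning that it is invariant under separate rotations of the coordinates. No symmetry of $X$ itself is needed for this. After rescaling $x$ and $y$ we have
\begin{equation}\label{normal}
\{|f_1|+|f_2|\le1\}\subseteq\cB\subseteq\overline\D^2.
\end{equation}
The \emph{chain} with coefficients $c=(c_1,\dots,c_L)$, $c_j\ge0$, is the pair which acts on an orthonormal basis $e_0,\dots,e_L$ by
$$T_1e_j=c_je_{j-1},\qquad T_2e_j=c_{j+1}e_{j+1}\qquad(j\text{ odd},\ c_{L+1}=0)$$
and annihilates $e_j$ for even $j$. Put $f(T)=f_1T_1+f_2T_2$. Then $\cN(T)=\max_{f\in\cB}\|f(T)\|$. We denote this number by $\cN(c)$; it is homogeneous in $c$.

\begin{lem}\label{chain}
Let $X$ have property \textup{(D)} and let $\cB$ be a Reinhardt set satisfying \eqref{normal}. Suppose that $0<c_j<1$ for all $j$ and $\cN(c)=1$. Put $\theta_j=\arccos c_j$.
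\begin{enumerate}
\item If $L$ is even, then $\theta_1+\dots+\theta_L\ge\pi/2$.
\item If $L\ge3$ is odd and $\theta=\theta_1+\dots+\theta_{L-1}\le\pi$, then $c_1\cos\theta\le c_L$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{contact} to members of $\cS$ with derivatives $(1,0)$ and $(0,1)$. It gives $\int|e_{j-1}||e_j|\,d\mu\ge c_j$. So the angle between the unit vectors $|e_{j-1}|$ and $|e_j|$ is at most $\theta_j$.

Choose $f\in\cB$ with $f_1,f_2\ge0$ and $\|f(T)\|=1$. Since all $c_j<1$, both $f_1$ and $f_2$ are positive. By the Perron--Frobenius theorem there are $\alpha_j>0$ such that $f(T)$ maps $\sum\alpha_{2i+1}e_{2i+1}$ onto the vector $\sum\alpha_{2i}e_{2i}$ of the same norm. Replacing $f$ by $(f_1,\omega f_2)\in\cB$ and using Lemma \ref{contact}, we get almost everywhere
$$\Big|\sum_i\omega^i\alpha_{2i+1}e_{2i+1}\Big|^2=\Big|\sum_i\omega^i\alpha_{2i}e_{2i}\Big|^2\qquad(\omega\in\T).$$
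Compare the highest coefficients. If $L$ is even, we get $e_L\bar e_0=0$, and (1) follows from the triangle inequality for angles.

If $L$ is odd, we get $\alpha_L\alpha_1e_L\bar e_1=\alpha_{L-1}\alpha_0e_{L-1}\bar e_0$. The singular vector equations give $\alpha_0=c_1f_1\alpha_1$ and $\alpha_L=c_Lf_1\alpha_{L-1}$. Hence $c_L|e_Le_1|=c_1|e_{L-1}e_0|$, and integration gives (2).
\end{proof}

\begin{thm}\label{dichotomy}
Let $X$ have property \textup{(D)} and let $\cB$ be a Reinhardt set satisfying \eqref{normal}. Then either $\cB=\overline\D^2$ or $\cB=\{|f_1|+|f_2|\le1\}$.
\end{thm}

\begin{proof}
If $N=\cN(1,1)>1$, then Lemma \ref{chain}(1), applied to $(1/N,1/N)$, gives $N\ge\sqrt2$. Thus $(1,1)\in\cB$ and $\cB=\overline\D^2$.

Suppose that $\cN(1,1)\le1$. We show by induction on $l$ that the chain of length $2l$ with all coefficients equal to $1$ is an $X$-contraction. Let $J_l$ be the adjacency matrix of the path with $l$ vertices. Its largest eigenvalue is $2\cos\frac\pi{l+1}$. So the assertion says that
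$$f_1^2+f_2^2+2f_1f_2\cos\tfrac\pi{l+1}\le1\qquad(f\in\cB,\ f_1,f_2\ge0),$$
and the theorem follows on letting $l\to\infty$. Assume the assertion for $l-1$, where $l\ge2$.

\emph{Odd length.} Consider $c=(1,\dots,1,t)$ of length $2l-1$, and put $N(t)=\cN(c)$. Then $N(0)=1$. Let $t_0$ be the largest $t\le1$ with $N(t)\le1$. If $t_0<1$, apply Lemma \ref{chain}(2) to $c/N(t)$ and let $t\downarrow t_0$. Since $N(t)\to1$, we get $1\le t_0$, a contradiction. So $N(1)\le1$.

For $t=1$ and $f_1\ge f_2\ge0$, the restriction of $f(T)^*f(T)$ to the span of the odd basis vectors is
$$(f_1^2+f_2^2)I+f_1f_2J_l-f_2^2E_{ll}\ \ge\ (f_1^2+f_2^2)I+f_1f_2(J_l-E_{ll}),$$
where $E_{ll}$ is the last diagonal matrix unit. By strict interlacing, the largest eigenvalue $\lambda$ of $J_l-E_{ll}$ exceeds that of $J_{l-1}$. The same argument applies with $x$ and $y$ interchanged. Hence
\begin{equation}\label{slack}
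f_1^2+f_2^2+\lambda f_1f_2\le1\quad(f\in\cB,\ f_1,f_2\ge0),\qquad\lambda>2\cos\tfrac\pi l.
\end{equation}

\emph{Even length.} Now consider $c=(1,\dots,1,t,1)$ of length $2l$, and define $N(t)$ and $t_0$ as before. Let $J_l(t)$ be $J_l$ with its last edge given the weight $t$. On the span of the odd basis vectors,
$$f(T)^*f(T)\le(f_1^2+f_2^2)I+f_1f_2J_l(t).$$
The largest eigenvalue of $J_l(0)$ is $2\cos\frac\pi l$, so \eqref{slack} gives $t_0>0$. If $t_0<1$, apply Lemma \ref{chain}(1) to $c/N(t)$ and let $t\downarrow t_0$. We get $\arccos t_0\ge\pi/2$, a contradiction. So $t_0=1$, which completes the induction.
\end{proof}

The second alternative leads to the bidisc. To prove this for weights of arbitrary sign we need some classical facts. Parts (1) and (2) below belong to the theory of the Dirichlet algebra $P(Z)$ and its Gleason parts \cite[Chapters II and VI]{gamelin}. Part (3) is \cite[Theorem 3.17]{duren}.

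\begin{lem}\label{planar}
Let $Z\subseteq\C$ be compact and polynomially convex. Let $D$ be a component of its interior with $0\in D$, and let $\kappa:\D\to D$ be a Riemann map with $\kappa(0)=0$.
\begin{enumerate}
\item A probability measure on $Z$ which represents $0$ on the polynomials and gives no mass to $D$ is the harmonic measure $\varpi$ of $D$ at $0$.
\item Composition with $\kappa$ identifies $L^\infty(\varpi)$ with $L^\infty(\T)$, and the polynomials with a weak$^*$ dense subalgebra of $H^\infty$.
\item The function $\kappa(\zeta)/\zeta$ is outer.
\end{enumerate}
\end{lem}

\begin{thm}\label{bidisc}
Let $X$ be invariant under \eqref{action} and let $\cB=\{|f_1|+|f_2|\le1\}$. Then $\Omega$ is biholomorphic to $\D^2$. If $mn>0$, a polynomial automorphism maps $X$ onto $\overline\D^2$.
\end{thm}

\begin{proof}
For $\lambda\in\T$, the functional $g\mapsto g_x+\lambda g_y$ has norm one on the polynomials vanishing at $0$. Represent it by a complex measure $\tau_\lambda$ on $X$ of norm one.

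Suppose first that $mn>0$, say $0<m\le n$. Take members of $\cS$ with derivatives $(1,0)$ and $(0,1)$, and pass to their parts of weights $m$ and $n$. These parts are $x$ and $y+cx^{n/m}$, where $c=0$ unless $n/m$ is an integer greater than one. Using them as coordinates, we have $X\subseteq\overline\D^2$. Since $\int x\,d\tau_\lambda=1$ and $\int y\,d\tau_\lambda=\lambda$, the measure $x\tau_\lambda$ is a probability measure on $\{|x|=1,\ y=\lambda x\}$. It annihilates $x^k$ for $k\ge1$, so its support is this whole circle. Thus $\T^2\subseteq X$ and $X=\overline\D^2$.

Now let $mn\le0$. We may assume that $m>0\ge n$ and that $m,n$ are coprime. The polynomials of weight zero are the polynomials in $w=x^{-n}y^m$. Taking homogeneous parts, we find polynomials
$$F_j=x\,\phi_j(w),\qquad W_j=y\,\psi_j(w)$$
bounded by $1$ on $X$, with $\phi_j(0)\to1$ and $\psi_j(0)\to1$. Put $\mu_0=|\tau_1|$. Since $\int F_j\,d\tau_1\to1$ and $\int W_j\,d\tau_1\to1$, both sequences converge in $L^2(\mu_0)$ to the unimodular function $d\mu_0/d\tau_1$.

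Let $\mu_1$ be the average of the rotates of $\mu_0$. By homogeneity, $F_j$ and $W_j$ converge in $L^2(\mu_1)$ to unimodular functions $F$ and $W$. The measures $\mu_0$ and $\mu_1$ agree on invariant functions. Therefore, for every polynomial $h$ in one variable,
\begin{equation}\label{moments}
\int h(w)\,d\mu_1=\int h(w)\,x\bar F\,d\mu_1=\int h(w)\,y\bar W\,d\mu_1=h(0).
\end{equation}
Indeed, these integrals equal $\lim\int h(w)F_j\,d\tau_1$, $\int h(w)x\,d\tau_1$ and $\int h(w)y\,d\tau_1$ respectively.

Apply Lemma \ref{planar} to the polynomial hull $Z$ of $w(X)$. The functions $F_j^{-n}W_j^m$ are polynomials in $w$ which are bounded by $1$ on $Z$ and vanish at $0$. They converge in $L^2(\mu_1)$ to the unimodular function $U=F^{-n}W^m$. By the Schwarz lemma, the distribution of $w$ under $\mu_1$ gives no mass to $D$. So it is $\varpi$, and $U$ is identified with an inner function vanishing at $0$.

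Along a subsequence, $\phi_j(w)\,x\bar F\to1$ almost everywhere. So $a=x\bar F$ is a bounded function of $w$, and \eqref{moments} shows that $a\in H^\infty$. Similarly $b=y\bar W\in H^\infty$. The identity $w=a^{-n}b^mU$ says that $U$ divides $\kappa$. By Lemma \ref{planar}(3) we may take $U(\zeta)=\zeta$, after a rotation of $\D$. Consequently $(x,y)=\varphi(F,W)$ almost everywhere, where
$$\varphi(\zeta_1,\zeta_2)=\big(\zeta_1\,a(\zeta_1^{-n}\zeta_2^m),\ \zeta_2\,b(\zeta_1^{-n}\zeta_2^m)\big)$$
is bounded and holomorphic on $\D^2$.

Each monomial $F^iW^l$ with $(i,l)\in\mathbb Z^2\setminus\{0\}$ either has non-zero weight or is a non-zero power of $U$. In both cases its integral is zero. Thus $(F,W)$ is uniformly distributed on $\T^2$. The boundary values of $\varphi$ therefore lie in $X$, and $\varphi(\D^2)\subseteq X$ by polynomial convexity.

The maps $(F_j,W_j)\circ\varphi$ converge to the identity in $L^2(\T^2)$, hence on $\D^2$. So $\varphi$ is injective, hence open, and $\varphi(\D^2)\subseteq\Omega$. A normal limit $\Psi:\Omega\to\D^2$ of $(F_j,W_j)$ satisfies $\Psi\circ\varphi=\mathrm{id}$. By the identity theorem $\varphi\circ\Psi=\mathrm{id}$ on $\Omega$.
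\end{proof}

\section{Nilpotent pairs of order three -- examples}

The pairs in this section and the next act on a space $\C e_0\oplus\mathcal M\oplus\C e_3$, where $e_0$ and $e_3$ are unit vectors. For $g\in\cS$ the operator $g(T)$ has the form
$$e_0\mapsto\xi+\delta e_3,\qquad\zeta\mapsto\langle\zeta,\xi'\rangle e_3\quad(\zeta\in\mathcal M),\qquad e_3\mapsto0,$$
with $\xi,\xi'\in\mathcal M$. The Cauchy--Schwarz inequality gives the following.

\begin{obs}\label{block}
Such an operator is a contraction if and only if $\|\xi\|\le1$, $\|\xi'\|\le1$ and
$$|\delta|^2\le(1-\|\xi\|^2)(1-\|\xi'\|^2).$$
A contraction of this form has norm one if and only if the last inequality is an equality.
\end{obs}

We begin with equal weights. Then $\cB$ is the set of linear forms $f$ with $\|f\|_X\le1$. Let $\mathcal J$ be the compact set of pairs $(f,q)$ consisting of the linear and quadratic parts of a member of $\cS$. By Lemma \ref{schur},
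\begin{equation}\label{quad}
|q|\le1-|f|^2\ \text{ on }X\qquad((f,q)\in\mathcal J).
\end{equation}

\begin{lem}\label{forms}
Let $m=n$ and let $X$ have property \textup{(D)}. Let $Q,Q'$ be positive definite Hermitian forms on the space of linear forms, both at most $1$ on $\cB$. Let $B$ be a linear functional on quadratic forms. Assume that $|B(fh)|^2\le Q(f)Q'(h)$ for all linear forms $f,h$, and that
\begin{equation}\label{QQ}
|B(q)|^2\le(1-Q(f))(1-Q'(f))\qquad((f,q)\in\mathcal J).
\end{equation}
Then there are a measure $\mu$ on $X\times\mathbb N$ and unit vectors $e_0,e_3\in L^2(\mu)$ such that, for all linear $f$ and quadratic $q$,
$$Q(f)\le\int|fe_0|^2d\mu,\qquad Q'(f)\le\int|fe_3|^2d\mu,\qquad B(q)=\int q\,e_0\bar e_3\,d\mu.$$
\end{lem}

\begin{proof}
The first assumption on $B$ gives a linear map $A$ and a conjugate linear map $A'$ into $\mathcal M=\C^4$ with
$$\|Af\|^2=Q(f),\qquad\|A'h\|^2=Q'(h),\qquad\langle Af,A'h\rangle=B(fh).$$
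For linear $f$ put $f(T)e_0=Af$, $f(T)\zeta=\langle\zeta,A'f\rangle e_3$ and $f(T)e_3=0$. This defines a commuting nilpotent pair, which is an $X$-contraction by Observation \ref{block}. Now use \eqref{dil}, noting that $f(T)e_0$ and $f(T)^*e_3$ are the projections of $fe_0$ and $\bar fe_3$.
\end{proof}

\begin{lem}\label{tame}
Let $m=n$, let $X$ have property \textup{(D)}, and let $v,w\in X$ be linearly independent. There is a constant $C$ such that
$$\|q\|_X^2\le C\,(2-|f(v)|^2-|f(w)|^2)\qquad((f,q)\in\mathcal J).$$
\end{lem}

\begin{proof}
Choose linear coordinates with $v=(1,0)$ and $w=(0,1)$. Put $d(f)=2-|f_x|^2-|f_y|^2$. By \eqref{quad}, the coefficients of $x^2$ and $y^2$ in $q$ have modulus at most $d(f)$. So only $q_{xy}$ has to be estimated. Below, $c$ and $C$ denote positive constants independent of $\epsilon$.

Suppose that the estimate fails. For $\epsilon>0$ let $M$ be the maximum of $|q_{xy}|^2/(d(f)+\epsilon)$ on $\mathcal J$. Then $M\to\infty$ as $\epsilon\to0$. Let $(f,q)$ attain the maximum, and put $\gamma=|q_{xy}|$ and $D=d(f)+\epsilon$. Thus $\gamma^2=MD$, so that $D\to0$, and
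$$|q'_{xy}|^2\le M(D+d(h))\qquad((h,q')\in\mathcal J).$$
Rotating the coordinates, assume that $f_x,f_y\ge0$. Put $\theta=c_0\gamma$, where the constant $c_0\le1/4$ is so small that $\theta\le1$. Define
$$Q_\pm(h)=(1-D)\Big(\tfrac14|h_x|^2+\tfrac14|h_y|^2+\tfrac18|h_x+e^{\mp i\theta}h_y|^2\Big).$$
By the parallelogram law,
\begin{equation}\label{Qpm}
1-Q_\pm(h)=D+(1-D)\Big(\tfrac12d(h)+\tfrac18|h_x-e^{\mp i\theta}h_y|^2\Big).
\end{equation}
For $h\in\cB$ and small $\epsilon$, both of these numbers are at least $\frac14(D+d(h))$. Their sum is at least $c\theta^2$, because either $d(h)\ge1/2$ or $|h_y|^2\ge1/2$. Hence
$$(1-Q_+(h))(1-Q_-(h))\ge c\,\gamma^2(D+d(h))\ge c\,D\,|q'_{xy}|^2\qquad((h,q')\in\mathcal J).$$
So for small $\epsilon$, Lemma \ref{forms} applies to $Q_+$, $Q_-$ and $B(q')=\sqrt{cD}\,q'_{xy}$.

Let $f^\pm=f_xx+e^{\pm i\theta}f_yy$. On $X$ we have $\gamma|xy|\le1-|f|^2+CD$ by \eqref{quad}, and also $|f^\pm|^2\le|f|^2+2\theta|xy|$. Therefore
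$$\tfrac12\gamma|xy|\le1-|f^\pm|^2+CD\quad\text{on }X.$$
Since $|f_x-f_y|\le d(f)$, formula \eqref{Qpm} gives $1-Q_\pm(f^\pm)\le CD$. Integrating against $|e_0|^2$ and $|e_3|^2$, we find that $\int|xy||e_0|^2d\mu$ and $\int|xy||e_3|^2d\mu$ are at most $CD/\gamma$. Hence
$$\sqrt{cD}=\int xy\,e_0\bar e_3\,d\mu\le CD/\gamma=C\sqrt{D/M},$$
which is false for large $M$.
\end{proof}

\begin{thm}\label{equal}
If $m=n$ and $X$ has property \textup{(D)}, then $\cB=\{|f_1|+|f_2|\le1\}$ in suitable linear coordinates.
\end{thm}

\begin{proof}
For $f\in\cB$ let $S_f=\{z\in X:|f(z)|=1\}$. Call $f$ \emph{good} if $S_f$ spans $\C^2$. Given $v\in\C^2$ and $\epsilon>0$, let $f$ maximize $|f(v)|^2+\epsilon(|f_x|^2+|f_y|^2)$ on $\cB$. Let $Q$ be this form divided by its maximum. Lemma \ref{forms}, with $Q'=Q$ and $B=0$, shows that $e_0$ is carried by $S_f$. As $Q$ is positive definite, $f$ is good. Letting $\epsilon\to0$, we see that $\cB$ is the closed convex hull of the good forms. So it is enough to show that there are no three pairwise independent good forms $f,f',f''$.

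Call $Q$ a \emph{three point form} if $Q(h)=\frac13\sum_{i=1}^3|h(v_i)|^2$, where $v_1,v_2\in X$ are independent and $v_3$ lies in the convex hull of $X$. Then $Q\le1$ on $\cB$, and Lemma \ref{tame} gives $\|q\|_X^2\le C(1-Q(f))$ on $\mathcal J$. Put $K_Q=\{h\in\cB:Q(h)=1\}$.

Suppose that $Q,Q'$ are three point forms with $K_Q\cap K_{Q'}=\emptyset$. Then $\max(1-Q,1-Q')$ is bounded below on $\cB$, so \eqref{QQ} holds for every sufficiently small $B$. In Lemma \ref{forms}, the function $e_0\bar e_3$ is carried by $S_h$ for each $h\in K_Q\cup K_{Q'}$. Thus no non-zero quadratic form vanishes on the intersection of finitely many of these sets $S_h$. Every such intersection therefore contains three pairwise independent points.

For a good $f$, choose independent $v_1,v_2\in X$ with $f(v_1)=f(v_2)=1$, and take $v_3=(v_1+v_2)/2$. The resulting form $Q_f$ has $K_{Q_f}=\T f$. Applying the last paragraph to $Q_f$ and $Q_{f'}$, we get three pairwise independent points in $S_f\cap S_{f'}$. At any three such points $f'/f$ takes distinct unimodular values. Hence
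\begin{equation}\label{three}
|\alpha f+\beta f'|=1\text{ at three such points only if }\alpha\beta=0.
\end{equation}
So the three point form $Q$ defined by these points has $K_Q=\T f\cup\T f'$. Applying the same paragraph to $Q$ and $Q_{f''}$, we get three pairwise independent points in $S_f\cap S_{f'}\cap S_{f''}$. This contradicts \eqref{three}.
\end{proof}

For unequal weights we use $4\times4$ matrices. Let $a,b>0$, $0<k<1$ and $\beta\in\C$, with $\beta=0$ unless $n=0$. On an orthonormal basis $e_0,e_1,e_2,e_3$ put
\begin{equation}\label{four}
T_1e_0=ae_1+\beta e_3,\quad T_1e_2=ka\,e_3,\qquad T_2e_0=be_2,\quad T_2e_1=kb\,e_3,
\end{equation}
all other values being zero. Then $T_1^2=T_2^2=0$ and $T_1T_2=T_2T_1$. Also $g^\omega(T)=U_\omega g(T)U_\omega^*$, where $U_\omega=\mathrm{diag}(1,\omega^m,\omega^n,\omega^{m+n})$. Put $\sigma=a^2|g_x|^2+b^2|g_y|^2$. By Observation \ref{block}, $g(T)$ is a contraction if and only if $\sigma\le1$ and
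\begin{equation}\label{crit}
|kab\,g_{xy}+\beta g_x|^2\le(1-\sigma)(1-k^2\sigma).
\end{equation}

Suppose that $\cN(T)=1$. Call $g\in\cS$ \emph{extremal} if $\|g(T)\|=1$; equality then holds in \eqref{crit}. Let $u\neq0$ and $v=g(T)u$ have the same norm, so that $g(T)^*v=u$. Solving these equations, we find that after multiplication by a scalar
\begin{equation}\label{uv}
\begin{gathered}
u=e_0+k\nu(b\bar g_ye_1+a\bar g_xe_2),\qquad v=ag_xe_1+bg_ye_2+\nu e_3,\\
|\nu|^2=\frac{1-\sigma}{1-k^2\sigma}\le1.
\end{gathered}
\end{equation}
If $X$ has property (D), Lemma \ref{circle} gives $|U_\omega u|=|U_\omega v|$. Expanding the squares, we see that at almost every point the real part of
\begin{multline}\label{trig}
\omega^{m-n}ab\,g_x\bar g_y(1-k^2|\nu|^2)\,e_1\bar e_2\\
-\omega^m\nu b\,\bar g_y(ke_1\bar e_0-e_3\bar e_2)-\omega^n\nu a\,\bar g_x(ke_2\bar e_0-e_3\bar e_1)
\end{multline}
is independent of $\omega$.

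\begin{thm}\label{weights}
Let $m\neq n$, let $X$ have property \textup{(D)} and let $\cB=\overline\D^2$. Then $m=2n$ or $n=2m$.
\end{thm}

\begin{proof}
Suppose not. We may assume that $m\neq0$. Take $k$ small and $a=b=r$. If $n=0$, choose $\beta$ for each $r$ so as to minimize $\cN(T)$. By continuity we can choose $r$ with $\cN(T)=1$. We have $\sqrt2\,r\le\cN(T)\le\sqrt2\,r+O(k)$, so $2r^2\to1$ as $k\to0$. Applying \eqref{crit} to a function with derivative $(1,1)$, we see that $\beta\to0$. Hence $|g_x|\to1$ and $|g_y|\to1$, uniformly over extremal $g$.

We claim that $e_1e_2=0$ almost everywhere. If $n\neq0$, then $|m-n|$ is different from $0$, $|m|$ and $|n|$, and the claim follows from \eqref{trig}. If $n=0$, the coefficient of $\omega^m$ in \eqref{trig} gives
\begin{equation}\label{hartogs}
r|g_x|^2(1-k^2|\nu|^2)\,e_1\bar e_2=\bar g_x\nu\,(ke_1\bar e_0-e_3\bar e_2).
\end{equation}
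Replacing $\beta$ by $\beta+\epsilon$ changes $\re\langle g(T)u,v\rangle$ by $\re(\epsilon g_x\bar\nu)$. As $\beta$ is a minimizer, $0$ lies in the convex hull of the compact set of numbers $g_x\bar\nu$ arising from extremal functions. Otherwise a small $\epsilon$ in a suitable direction would decrease $\cN(T)$. The corresponding convex combination of the identities \eqref{hartogs} proves the claim.

Let $E=\{e_1\neq0\}$, so that $e_2=0$ on $E$. Fix an extremal $g$, with $u,v,\nu$ as in \eqref{uv}.

\emph{Case 1: $\nu=0$.} Then $u=e_0$ and $|e_0|=|v|\neq0$ on $E$. Choose $\omega$ with $\omega^{m-n}=-1$, and put $h=\frac12(g+\omega^{-n}g^\omega)$. Then $h_y=g_y$. Let $H$ be the corresponding combination of functions representing $g$ and $g^\omega$. Lemma \ref{contact} gives $He_0=rg_ye_2$, so $H=0$ on $E$. But
$$\int He_1\bar e_3\,d\mu=\langle h(T)e_1,e_3\rangle=krg_y\neq0,$$
a contradiction.

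\emph{Case 2: $\nu\neq0$ and $m\neq-n$.} The coefficient of $\omega^m$ in \eqref{trig} shows that $e_0=0$ on $E$. This contradicts $\int xe_0\bar e_1\,d\mu=r$.

\emph{Case 3: $\nu\neq0$ and $m=-n$.} Now \eqref{trig} gives $|g_xe_3|=k|g_ye_0|$ on $E$, so $|e_3|\le2k|e_0|$ there. Let $G^\pm$ represent members of $\cS$ with derivatives $(\pm1,1)$. Expanding the square gives
$$\|G^\pm e_0-r(\pm e_1+e_2)\|^2\le1-2r^2.$$
So $H=\frac12(G^++G^-)$ satisfies $\int_E|He_0|^2d\mu\le1-2r^2$. Therefore
$$kr=\int He_1\bar e_3\,d\mu\le2k\int_E|He_0||e_1|\,d\mu\le2k\sqrt{1-2r^2},$$
which is false for small $k$.
\end{proof}

\section{Dilation}

It remains to identify the sets allowed by Theorem \ref{weights}. Until the end of the proof of Theorem \ref{symm} we assume that
$$(m,n)=(2,1),\qquad\cB=\overline\D^2,\qquad X\text{ has property (D)}.$$
The slices of $g\in\cS$ have the form
$$g^z(t)=g_yy\,t+(g_xx+g_{yy}y^2)\,t^2+(g_{xy}xy+g_{yyy}y^3)\,t^3+\cdots.$$
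Since $\max_{\cS}|g_y|=1$, we have $\|y\|_X=1$. So $X$ contains a point $(x_0,1)$. Replacing $x$ by $x-x_0y^2$ does not change $\cB$, and we may assume that $(0,1)\in X$. Lemma \ref{schur} at this point gives
\begin{equation}\label{axis}
|g_{yy}|\le1-|g_y|^2,\qquad|g_{yyy}|\le1-|g_y|^2\qquad(g\in\cS).
\end{equation}
Let $\Phi\in\cS$ have $\Phi_x=\Phi_y=1$. Then $\Phi_{yy}=\Phi_{yyy}=0$, and Lemma \ref{schur} shows that
\begin{equation}\label{para}
|x|\le1-|y|^2\quad\text{on }X.
\end{equation}
Put
$$\Sigma=\{z\in X:|x|=1-|y|^2,\ 0<|y|<1\},$$
$$\gamma=\max\{|g_{xy}|:g\in\cS,\ |g_y|=1\}.$$
We shall show that the closure of $\Sigma$ is a copy of $b\Gamma$.

\begin{obs}\label{phase}
If $\Sigma\neq\emptyset$, then $|g_{xy}|=1$ for every $g\in\cS$ with $|g_x|=|g_y|=1$, and the argument of $x\bar y/y$ is constant on $\Sigma$.
\end{obs}

\begin{proof}
For such $g$ and $z\in\Sigma$, the right side of \eqref{schur3} vanishes. Hence $g_{xy}=-\bar g_yg_x^2\,x\bar y/(|x|y)$.
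\end{proof}

\begin{lem}\label{degree}
Let $T$ be the pair \eqref{four}, with $\cN(T)=1$. Let $g$ be extremal with $g_xg_y\neq0$, and let $\nu$ be as in \eqref{uv}. Then $|g_x|=1$, and there are a point $(x,y)\in\Sigma$ and complex numbers $\vartheta,\vartheta'$ such that
\begin{equation}\label{locate}
|g_yy|^2(1-\vartheta)(\vartheta'-1)=\vartheta,\qquad
|\vartheta|=\frac{k|\nu|b|g_y|}{a},\qquad|\vartheta'|=\frac{k|\nu|a}{b|g_y|}.
\end{equation}
\end{lem}

\begin{proof}
Since $\int xy\,e_0\bar e_3\,d\mu=kab\neq0$, there is a point at which $xye_0\neq0$ and the conclusions of Lemma \ref{circle} hold. At this point $g^z=v/u$, where
\begin{align*}
u(t)&=e_0+k\nu a\bar g_xe_2\,t+k\nu b\bar g_ye_1\,t^2,\\
v(t)&=bg_ye_2\,t+ag_xe_1\,t^2+\nu e_3\,t^3,
\end{align*}
and $|u|=|v|$ on $\T$. So $g^z$ is a Blaschke product of degree at most three. Comparing coefficients of $t$ gives $be_2=ye_0\neq0$.

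If the degree were three, then $v(t)$ would be a unimodular multiple of $t^3\overline{u(1/\bar t)}$. This would give $|e_2|=k|\nu||e_1|$ and $|e_1|=k|\nu||e_2|$, which is impossible because $k|\nu|<1$. The degree is not one, because $|y|<1$ by \eqref{para}. So it is two. By Lemma \ref{schur}, \eqref{axis} and \eqref{para},
$$1-|g_yy|^2=|g_xx+g_{yy}y^2|\le|x|+(1-|g_y|^2)|y|^2\le1-|g_yy|^2.$$
Equality holds throughout, so $z\in\Sigma$ and $|g_x|=1$.

Write $g^z(t)=t(\alpha+\lambda t)/(1+\bar\alpha\lambda t)$, where $\alpha=g_yy$ and $|\lambda|=1$. Then
$$u=(1+\bar\alpha\lambda t)(e_0+qt),\qquad v=t(\alpha+\lambda t)(e_0+qt)$$
for some $q\in\C$. The coefficients of $t$ and $t^2$ in $u$ are those in $v$ multiplied by
$$\theta'=\frac{k\nu a\bar g_x}{bg_y}\quad\text{and}\quad\theta=\frac{k\nu b\bar g_y}{ag_x}$$
respectively. Thus $\bar\alpha\lambda e_0+q=\theta'\alpha e_0$ and $\bar\alpha\lambda q=\theta(\lambda e_0+\alpha q)$. Eliminating $q$ gives \eqref{locate}, with $\vartheta=\theta\alpha/(\bar\alpha\lambda)$ and $\vartheta'=\theta'\alpha/(\bar\alpha\lambda)$.
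\end{proof}

\begin{lem}\label{orbits}
We have $\gamma\ge1$. After multiplying the coordinate $x$ by a unimodular constant, $X$ contains $z_\eta=(1-\eta^2,\eta)$ for $0\le\eta\le1/\gamma$.
\end{lem}

\begin{proof}
Fix $k\in(0,1)$ such that
\begin{equation}\label{kcond}
k^2\gamma^2<1-k^2+k^2|\Phi_{xy}|^2.
\end{equation}
For each small $a$ choose $b$ so that the pair \eqref{four} has $\cN(T)=1$, and let $g$ be extremal. Since $b\le\cN(T)$ and $\|g(T)\|\le b|g_y|+O(a)$, we have $b\to1$ and $|g_y|\to1$ as $a\to0$. In particular $\limsup|g_{xy}|\le\gamma$.

Applying \eqref{crit} to $\Phi$ gives
$$(1-b^2)(1-k^2)\ge a^2\big(1-k^2+k^2|\Phi_{xy}|^2-o(1)\big).$$
If $g_x=0$, then equality in \eqref{crit} for $g$ gives $(1-b^2)(1-k^2)\le k^2a^2|g_{xy}|^2$. By \eqref{kcond} this is impossible for small $a$. So Lemma \ref{degree} applies.

Condition \eqref{kcond} holds for small $k$, so $\Sigma\neq\emptyset$. By Observation \ref{phase}, $|\Phi_{xy}|=1$. Hence $\gamma\ge1$, and \eqref{kcond} holds for every $k<1/\gamma$. Multiply $x$ by a unimodular constant so that $x\bar y/y>0$ on $\Sigma$. Every point of $\Sigma$ then lies on the orbit of $z_\eta$ with $\eta=|y|$.

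Now fix $0<k<1/\gamma$ and let $a\to0$. Every limit of the extremal functions has $|g_x|=|g_y|=1$, so $|g_{xy}|\to1$. By \eqref{uv} and equality in \eqref{crit},
$$|\nu|=\frac{kab|g_{xy}|}{1-k^2\sigma}\sim\frac{ka}{1-k^2}.$$
Thus $\vartheta'\to0$ and $|\vartheta|\to k^2/(1-k^2)$. Pass to a subsequence along which $\vartheta$ converges and $|y|\to\eta$. In the limit, \eqref{locate} becomes $\vartheta(1-\eta^2)=-\eta^2$, whence $\eta=k$. Since $X$ is closed, the lemma follows.
\end{proof}

A small tilt of the pair \eqref{four} supplies the remaining orbits.

\begin{lem}\label{tilt}
We have $\gamma=1$.
\end{lem}

\begin{proof}
Suppose that $\eta=1/\gamma<1$. For $g\in\cS$ put $\delta=1-|g_y|^2$. Apply \eqref{schur3} to the slice of $g$ through $z_\eta\in X$. By \eqref{axis},
$$\eta\,|g_{xy}+\bar g_yg_x^2|\le1-|g_x|^2+C\delta$$
with $C$ independent of $g$. Hence
\begin{equation}\label{growth}
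\eta\,|g_{xy}|\le1-(1-\eta)|g_x|^2+C\delta.
\end{equation}
For small $\epsilon>0$ define positive numbers $a,b,c$ by $b^2=1-\epsilon$, $ab=\eta\epsilon$ and $16c^2=(1-\eta)\epsilon^2$. Put
\begin{gather*}
T_1e_0=ae_1+ce_2,\qquad T_1e_1=-ce_3,\qquad T_1e_2=ae_3,\\
T_2e_0=be_2,\qquad T_2e_1=be_3,
\end{gather*}
all other values being zero. Then $T_1^2=T_2^2=0$, $T_1T_2=T_2T_1$ and $T_1T_2e_0=ab\,e_3$.

Let $\sigma=(a^2+c^2)|g_x|^2+b^2|g_y|^2$. In the notation of Observation \ref{block}, the numbers $\|\xi\|^2$ and $\|\xi'\|^2$ are $\sigma\pm2bc\re(g_x\bar g_y)$. We have $1-\sigma=\epsilon+b^2\delta-(a^2+c^2)|g_x|^2$, where $a^2+c^2=O(\epsilon^2)$. So for small $\epsilon$, \eqref{growth} gives
$$1-\sigma\ge\tfrac12\epsilon,\qquad1-\sigma-ab|g_{xy}|\ge\tfrac12(1-\eta)\epsilon|g_x|^2\qquad(g\in\cS).$$
Therefore $(1-\sigma)^2-|ab\,g_{xy}|^2\ge4c^2|g_x|^2$. It follows that $T$ is an $X$-contraction. Consider a normal dilation of it.

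Take a function attaining the maximum $\gamma$ and replace it by its odd part in $y$. After a rotation and multiplication by a unimodular constant, we get $g\in\cS$ with $g_x=0$, $g_y=1$ and $g_{xy}=\gamma$. Since $ab\gamma=\epsilon$,
$$g^\omega(T)(e_0+\omega^2be_1)=\omega be_2+\omega^3e_3\qquad(\omega\in\T),$$
and the two vectors have the same norm. By Lemma \ref{circle}, almost everywhere,
\begin{gather*}
g^z(t)(e_0+be_1t^2)=be_2t+e_3t^3,\\
e_1\bar e_0=e_3\bar e_2,\qquad|e_0|^2+b^2|e_1|^2=b^2|e_2|^2+|e_3|^2.
\end{gather*}
The first identity gives $be_2=ye_0$. We claim that also $be_1=\bar ye_3$. Where $e_0\neq0$, this follows from the second identity. Where $e_0=0$, the first and third identities give $ybe_1=e_3$ and $b|e_1|=|e_3|$, and the claim follows again.

The third identity now reads $(1-|y|^2)(|e_0|^2-|e_3|^2)=0$. By \eqref{para}, $|e_0|=|e_3|$ wherever $x\neq0$. Hence
$$bc=b\langle T_1e_0,e_2\rangle=\int x\bar y|e_0|^2d\mu=\int x\bar y|e_3|^2d\mu=b\langle T_1e_1,e_3\rangle=-bc,$$
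a contradiction.
\end{proof}

\begin{thm}\label{symm}
In the coordinates fixed above, the automorphism $(s,p)=(2y,\,x+y^2)$ maps $X$ onto $\Gamma$.
\end{thm}

\begin{proof}
By Lemmas \ref{orbits} and \ref{tilt}, $X$ contains $\omega\cdot z_\eta$ for all $\omega\in\T$ and $0\le\eta\le1$. The image of this point is $(2\eta\omega,\omega^2)$. So the image of $X$ contains $b\Gamma$, and hence contains its polynomial hull $\Gamma$.

For the other inclusion, let $\Phi\in\cS$ have $\Phi_x=\Phi_y=1$ in the final coordinates. For $0<\eta<1$, its slice through $z_\eta$ begins $\eta t+(1-\eta^2)t^2$. By Lemma \ref{schur} this slice is $t(\eta+t)/(1+\eta t)$. Thus
$$\Phi^z(t)=t\,\frac{s+2pt}{2+st}$$
when $z=z_\eta$. On both sides the coefficient of $t^k$ is a homogeneous polynomial of weight $k$ in $(x,y)$. These polynomials agree on infinitely many orbits, so they are identical. The formula therefore holds for every $z\in X$. Since $\Phi^z$ is bounded by $1$ and $|s|\le2$, Theorem \ref{gamma} gives $(s,p)\in\Gamma$.
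\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (3)$\Rightarrow$(1) is the content of the theorems of And\^o \cite{ando} and of Agler and Young \cite{ay-jfa,ay-jot}, since rational dilation is preserved by polynomial automorphisms. The implication (1)$\Rightarrow$(2) is trivial. Assume (2).

If $m=n$, then Theorems \ref{equal} and \ref{bidisc} show that $X$ is a linear image of $\overline\D^2$.

If $m\neq n$, then $\cB$ is balanced and invariant under $(f_1,f_2)\mapsto(\omega^mf_1,\omega^nf_2)$, so it is a Reinhardt set. Rescale the coordinates and apply Theorem \ref{dichotomy}. If $\cB=\{|f_1|+|f_2|\le1\}$, then Theorem \ref{bidisc} gives the bidisc. Otherwise $\cB=\overline\D^2$, and by Theorem \ref{weights} one weight is twice the other. In that case $mn>0$. After interchanging the coordinates if necessary, the orbits are those of the action with weights $(2,1)$, and Theorem \ref{symm} gives $\Gamma$.
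\end{proof}

\begin{cor}
Let $X\subseteq\C^2$ be compact and polynomially convex, with $0$ in its interior, and invariant under \eqref{action}. Suppose that $\Omega$ is not biholomorphic to $\D^2$. Then rational dilation holds on $X$ if and only if $X$ is the image of $\Gamma$ under a polynomial automorphism.
\end{cor}

The next observation shows that pairs with $T_iT_j=0$ cannot distinguish $\Gamma$ from some of its non-convex subsets.

\begin{obs}\label{thin}
For small $\epsilon>0$, rational dilation fails on
$$X_\epsilon=\{(s,p)\in\Gamma:|s(s^2-4p)|\le\epsilon\},$$
although $X_\epsilon$ and $\Gamma$ have the same set $\cB$.
\end{obs}

\begin{proof}
Both sets contain the discs $t\mapsto(0,t)$ and $t\mapsto(2t,t^2)$, and the functions $(2\alpha p-s)/(2-\alpha s)$ are bounded by $1$ on both. So both have $\cB=\overline\D^2$ in the coordinates $x=p$, $y=s/2$. If $X_\epsilon$ had property (D), the changes of coordinates in this section would map it onto $\Gamma$ by an automorphism whose Jacobian has modulus one. This is impossible, because $X_\epsilon$ has smaller volume than $\Gamma$.
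\end{proof}

Thus, for a set with positive weights on which rational dilation holds, every $X$-contraction is, after a polynomial change of variables, either a pair of commuting contractions or a $\Gamma$-contraction. Its dilation is then given by And\^o's construction or by the fundamental operator of \cite{bps}. We have not settled the problem for subsets of $\C^2$ without a circular symmetry. For those, our only conclusion is Theorem \ref{dichotomy}, which applies at every interior point where the cotangent ball is a Reinhardt set.

\begin{thebibliography}{99}

\bibitem{aly} J. Agler, Z. A. Lykova and N. J. Young, \emph{A geometric characterization of the symmetrized bidisc}, arXiv:1901.03100.

\bibitem{ay-jfa} J. Agler and N. J. Young, \emph{A commutant lifting theorem for a domain in $\C^2$ and spectral interpolation}, J. Funct. Anal. 161 (1999), 452--477.

\bibitem{ay-jot} J. Agler and N. J. Young, \emph{A model theory for $\Gamma$-contractions}, J. Operator Theory 49 (2003), 45--60.

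\bibitem{ando} T. And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{bm} B. Bagchi and G. Misra, \emph{Contractive homomorphisms and tensor product norms}, Integral Equations Operator Theory 21 (1995), 255--269.

\bibitem{bbm} T. Bhattacharyya, A. Biswas and A. Maitra, \emph{On the geometry of the symmetrized bidisc}, arXiv:2005.00289.

\bibitem{bps} T. Bhattacharyya, S. Pal and S. Shyam Roy, \emph{Dilations of $\Gamma$-contractions by solving operator equations}, Adv. Math. 230 (2012), 577--606.

\bibitem{duren} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{gamelin} T. W. Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.

\bibitem{gmmr} R. Gupta, A. Mal, G. Misra and S. K. Ray, \emph{A two-dimensional subspace of $\ell_\infty^3$ has a unique operator space structure if and only if it is isometric to $\ell_\infty^2$}, arXiv:2610.26738.

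\bibitem{mr} S. Mandal and S. K. Ray, \emph{Failure of rational dilation on the tetrablock via Parrott homomorphisms}, arXiv:2609.37698.

\bibitem{mpv} G. Misra, A. Pal and C. Varughese, \emph{Contractivity and complete contractivity for finite dimensional Banach spaces}, arXiv:1604.01872.

\bibitem{parrott} S. Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. 34 (1970), 481--490.

\bibitem{paulsen} V. I. Paulsen, \emph{Representations of function algebras, abstract operator spaces, and Banach space geometry}, J. Funct. Anal. 109 (1992), 113--129.

\bibitem{pisier} G. Pisier, \emph{Introduction to operator space theory}, Cambridge University Press, 2003.

\bibitem{ray1} S. K. Ray, \emph{Contractivity vs.\ complete contractivity via property P}, arXiv:1701.02474.

\bibitem{ray2} S. K. Ray, \emph{Unique operator space structures on a family of two dimensional Banach spaces}, arXiv:2610.04608.

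\end{thebibliography}
\end{document}
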